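# Timelike curvature bounds for Lipschitz spacetimes and a Lorentzian Berestovskii–Nikolaev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when distributional and synthetic bounds on timelike sectional curvature agree for Lipschitz Lorentzian metrics. Lower bounds always agree. Upper bounds agree in dimension two and for $C^1$ metrics, and can disagree in every dimension $n\ge3$. We then prove that a locally compact synthetic spacetime with extendible geodesics and two-sided timelike curvature bounds is a Lorentzian manifold. In dimension at least three it is smooth and has constant curvature.

## 1. Introduction

The timelike sectional curvature of a non-smooth spacetime can be bounded in two ways: through the distributional Riemann tensor, or by the triangle comparison of Kunzinger and Sämann [KS]. We address two basic questions. Do these notions agree? When does triangle comparison force a space to be a manifold?

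**Previous results.** For smooth spacetimes the notions agree, by Beran, Kunzinger, Ohanyan and Rott [BKOR], building on Harris [H] and Alexander–Bishop [AB]. For rough metrics the best result I know is Riemannian. Erös, Kunzinger, Ohanyan and Vardabasso [EKOV] proved that distributional bounds imply Alexandrov bounds for $C^1$ metrics, and for Lipschitz metrics with an uncontrolled loss in the constant. In Lorentzian signature, the implication from distributional to synthetic bounds is known for *Ricci* curvature [BC, CT].

Berestovskii and Nikolaev proved that locally compact length spaces with extendible geodesics and two-sided curvature bounds are Riemannian manifolds [BN]. In the Lorentzian theory, angles and spaces of directions have been studied [BS, BaR], but I know of no manifold theorem.

**Results.** The definitions are recalled in Section 2.

**Theorem A.** *Let $(M,g)$ be a strongly causal spacetime of dimension $n\ge2$ with locally Lipschitz metric, and let $K\in\mathbb R$.*

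*(a) A synthetic lower (upper) bound $K$ implies the distributional lower (upper) bound $K$.*

*(b) A distributional lower bound $K$ implies the synthetic lower bound $K$.*

*(c) A distributional upper bound $K$ implies the synthetic upper bound $K$ if $n=2$ or if $g\in C^1$. More generally, it suffices that $g$ be $C^1$ outside a closed set $Z$ that every timelike maximizer meets in a null set of parameters, for example a closed achronal set.*

*(d) For each $n\ge3$ there is such a spacetime with distributional upper bound $0$ but without the synthetic upper bound $0$. For $n\ge4$ it has no synthetic upper bound at all.*

A *segment* is a timelike maximizer parametrized proportionally to length. Call a Lorentzian pre-length space *extendible* if every point lies on a segment, and every segment can be prolonged past both ends to a curve that is locally a segment. An *isometry* is a homeomorphism preserving the time separation $\tau$.

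**Theorem B.** *Let $X$ be a connected, locally compact, strongly causal, regular and extendible Lorentzian pre-length space. Then every point of $X$ has a neighbourhood with both a lower and an upper synthetic timelike curvature bound if and only if $X$ is locally isometric to one of the following:*

1. *the timelike line;*
2. *two-dimensional spacetimes with Lipschitz metric and distributional curvature in $L^\infty$;*
3. *Minkowski, de Sitter or anti-de Sitter space, of a fixed dimension $n\ge3$ and a fixed curvature.*

No manifold structure, measure or dimension bound is assumed.

**Method.** Beran, Napper and Rott [BNR] globalize upper bounds by a Lorentzian form of Alexandrov's patchwork. They sweep a timelike triangle by the fan of maximizers from its past vertex, prove comparison for the slim triangles of the fan, and glue.

Our argument, a second-variation comparison with error terms, also involves a fan of maximizers. The fan consists of uniformly timelike curves, and along such curves mollification almost preserves a curvature bound. Each second variation has a defect controlled by the curvature error along its ray, and integration adds the defects. This gives (b) and (c). Part (a) comes from a four-point expansion of $\tau$ that holds in distributions. For Theorem B we construct Lipschitz charts, apply (a), and prove a weak Schur lemma.

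## 2. Conventions

The signature is $(-,+,\dots,+)$. Put $|v|=\sqrt{|g(v,v)|}$, and let $\|v\|$ be the Euclidean norm in a chart. Put $|xy|=\max(\tau(x,y),\tau(y,x))$, and call $x,y$ *related* if $|xy|>0$. A space is *regular* if maximizers between related points are timelike. The sign $\sigma$ is $+1$ for lower bounds and $-1$ for upper bounds.

**Synthetic bounds** [KS]. Every point must have an open neighbourhood $U$ such that $\tau$ is finite and continuous on $U\times U$, related points of $U$ are joined by maximizers in $U$, and
$$\sigma\big(\tau(\bar p,\bar q)-\tau(p,q)\big)\ge0 .$$
Here $p,q$ are any points on a timelike triangle in $U$, and $\bar p,\bar q$ are the comparison points in the model plane $\mathbb L^2(K)$. It suffices to check this, in both orders, for a vertex and a point of the opposite side [BKR, Prop. 3.3]. We always shrink $U$ so that $|K|\tau^2$ is small.

**Distributional bounds.** Put
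$$\mathcal R(v,w)=g(R(v,w)w,v),\qquad Q(v,w)=g(v,v)g(w,w)-g(v,w)^2 .$$
In a chart,
$$\mathcal R=\Lambda(\partial^2g)+P(g,\partial g),\tag{2.1}$$
where $\Lambda$ is linear with constant coefficients and $P$ is smooth. So $\mathcal R$ is a distribution when $g$ is Lipschitz. The distributional bound $K$ means that $\sigma(\mathcal R-KQ)(X,Y)\ge0$ for all smooth local fields $X,Y$ spanning timelike planes.

It suffices to test constant fields, on the open sets where they span timelike planes. Indeed, near any point finitely many such pairs determine all components of $\mathcal R-KQ$, which are therefore measures. The density of this tensor measure with respect to its total variation satisfies the inequality almost everywhere for a countable dense set of pairs, and hence for all pairs.

**The model plane.** Let $m=m_K$ solve $m''=1+Km$, $m(0)=m'(0)=0$. For timelike $v,w$ with $a=|v|$ and $b=|w|$, put
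$$H(v,w)=m(a)+m(b)+Km(a)m(b)+\frac{m'(a)m'(b)}{ab}\,g(v,w).$$
The law of cosines in $\mathbb L^2(K)$ says that $\bar y=\exp v$ and $\bar z=\exp w$ satisfy $m(|\bar y\bar z|)=\max(H(v,w),0)$. For unit $v$, the function $h(t)=H(tv,w)$ solves
$$h''=1+Kh.\tag{2.2}$$
On the short intervals we use, this equation obeys the maximum principle.

**Lipschitz metrics.** Given a point, choose a small coordinate ball $B$ about it, with coordinates $(x^0,\vec x)$, on which $g$ is close to the Minkowski metric. Put
$$U=\{|x^0|+\|\vec x\|/2<\rho\}.$$
This is a diamond of a flat metric with wider cones. For small $\rho$ it is causally convex in $M$, by strong causality, and globally hyperbolic. So $\tau$ is finite and continuous on $U\times U$ and maximizers exist [KS].

By Lange–Lytchak–Sämann [LLS], a maximizer between related points is timelike, and its constant-speed parametrization $\beta:[0,1]\to U$ is $C^{1,1}$ with
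$$\|\ddot\beta\|\le C\|\dot\beta\|^2,\qquad \|\dot\beta\|\le C\|\beta(1)-\beta(0)\|.\tag{2.3}$$
The constant depends only on the Lipschitz constant of $g$.

## 3. Comparison with errors: proof of Theorem A(b), (c)

Assume the distributional bound $K$ with sign $\sigma$.

### 3.1 Mollification

We narrow the cones as in [CG]. Put
$$g_\varepsilon=g*\varphi_\varepsilon+c_0\,\varepsilon\,(dx^0)^2,$$
where $\varphi_\varepsilon\ge0$ is a standard mollifier. If $c_0$ is large, every $g_\varepsilon$-causal vector $v$ at $x\in B$ satisfies $g_y(v,v)<g_{\varepsilon,x}(v,v)$ whenever $\|y-x\|\le\varepsilon$.

Thus the time separation $\tau_\varepsilon$ of $(U,g_\varepsilon)$ is at most $\tau$. On the other hand, a $g$-segment with slightly moved endpoints is $g_\varepsilon$-timelike for small $\varepsilon$. Hence $\tau_\varepsilon(x_\varepsilon,y_\varepsilon)\to\tau(x,y)$ if $x_\varepsilon\to x$, $y_\varepsilon\to y$ and $x\ll y$. The bounds (2.3) hold uniformly for $g_\varepsilon$, so the corresponding $g_\varepsilon$-segments subconverge in $C^1$ to a $g$-segment.

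By (2.1), the difference
$$(\mathcal R_\varepsilon-KQ_\varepsilon)-(\mathcal R-KQ)*\varphi_\varepsilon$$
involves no second derivatives of $g$. Its norm $e_\varepsilon$ is continuous and uniformly bounded. It tends to zero in $L^1(B)$, and locally uniformly where $g$ is $C^1$ (compare [CGHKS]).

If $v$ is $g_\varepsilon$-timelike and $w$ is $g_\varepsilon$-orthogonal to $v$, then
$$\sigma(\mathcal R_\varepsilon-KQ_\varepsilon)(v,w)\ge-Ce_\varepsilon\|v\|^2\,g_\varepsilon(w,w).\tag{3.1}$$
To see this, replace $w$ by $w'=w-\lambda v$ with $dx^0(w')=0$. The left side is unchanged, and
$$\|w'\|^2\le Cg_\varepsilon(w',w')\le Cg_\varepsilon(w,w).$$
The mollified term has the right sign because $v$ is $g$-timelike throughout the $\varepsilon$-ball.

In Lemmas 1–3 all geometric notions refer to $g_\varepsilon$, and constants do not depend on $\varepsilon$.

### 3.2 The fan

**Lemma 1.** *Let $\sigma=-1$ and let $\rho$ be small. Then segments in $U$ are determined by their endpoints, and $\tau_\varepsilon(p,\cdot)$ is smooth where positive. A normal Jacobi field $V$ along a segment $[0,1]\to U$ with $V(0)=0$ satisfies $|V|\le|V(1)|$.*

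*Proof.* Fix a small $R>0$, and then take $\rho$ much smaller than $R$. Timelike geodesics from $p\in U$ with initial velocity $\|v\|\le10R$ stay in $B$ for unit time and satisfy $\|\exp_pv-p-v\|\le C\|v\|^2$. By (3.1), their normal Jacobi fields satisfy $|V|''\ge-|V|$. If $V(0)=0$, Sturm comparison shows that $|V(s)|/\sin s$ is nondecreasing. This excludes conjugate points and proves the last claim.

Let $p\ll y$ in $U$ and $\ell=\tau_\varepsilon(p,y)$, and let $\pi$ be the spatial projection. The set
$$D=\{v\text{ future timelike at }p:\ |v|=\ell,\ \|\pi v\|\le R\}$$
is a graph over a ball. Consider $F(v)=\pi(\exp_pv-p)$ on $D$. By the Gauss lemma, $\exp_p|_D$ is a spacelike immersion. So $F$ is a local diffeomorphism whose Jacobian has constant sign.

On $\partial D$ we have $\|F(v)-\pi v\|\le CR^2<R/2$. Hence $F$ has degree one over the ball of radius $R/2$, and $\pi(y-p)$ has exactly one preimage. The initial velocity of any segment from $p$ to $y$ is such a preimage, by (2.3). This proves uniqueness. Smoothness follows from uniqueness, compactness of segments and the inverse function theorem. ∎

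For related $p,y$, let $E_\varepsilon(p,y)$ be the minimum of $\int_0^1e_\varepsilon(\beta(s))\,ds$ over segments $\beta$ joining them. This function is lower semicontinuous.

**Lemma 2 (comparison with errors).** *Let $\gamma:[0,c]\to U$ be a unit-speed segment of either time orientation, with $c\ge\delta>0$. Suppose that $|p\gamma(t)|\ge\delta$ for all $t$. Let $w$ be the initial velocity of a segment $[0,1]\to U$ from $\gamma(0)$ to $p$. Then*
$$\sigma\big[m(|p\gamma(c)|)-H(c\dot\gamma(0),w)\big]\ge-C_\delta\int_0^cE_\varepsilon(p,\gamma(t))\,dt .$$
*If $\sigma=-1$ and $n=2$, the integral may be replaced by $\|e_\varepsilon\|_{L^1}$.*

*Proof.* By time reversal, assume $\gamma\subset I^+(p)$. Put $u(t)=m(|p\gamma(t)|)$. Fix $t$, and let $\beta$ be a segment from $p$ to $\gamma(t)$ attaining $E_\varepsilon$, of length $\ell$. Write
$$\dot\gamma(t)=\pm\cosh\theta\;\dot\beta(1)/\ell+\nu,\qquad \nu\perp\dot\beta(1).$$
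By (2.3), $|\nu|=\sinh\theta\le C_\delta$.

Vary $\beta$ with one end fixed at $p$ and the other moving along $\gamma$. The normal part $V$ of the variation field has $V(0)=0$ and $V(1)=\nu$. The length $L$ satisfies $L'=\pm\cosh\theta$ and $L''=-I(V)/\ell$, where
$$I(V)=\int_0^1\big(|V'|^2-\mathcal R_\varepsilon(\dot\beta,V)\big)\,ds .$$
The model form $I_K(V)=\int_0^1(|V'|^2+K\ell^2|V|^2)\,ds$ is minimized by $V_0(s)=\frac{m'(s\ell)}{m'(\ell)}\nu$, with $\nu$ extended by parallel transport. Its minimum is $\ell\, m''(\ell)|\nu|^2/m'(\ell)$. Therefore
$$(m\circ L)''-1-Km(\ell)=\frac{m'(\ell)}{\ell}\big(I_K(V_0)-I(V)\big).\tag{3.2}$$
By (3.1),
$$\sigma\big(I(V)-I_K(V)\big)\le C\int_0^1e_\varepsilon(\beta)\,|V|^2\,ds.\tag{3.3}$$

If $\sigma=1$, choose $V=V_0$. Then $m\circ L$ supports $u$ from below at $t$, with second derivative at least $1+Ku-C_\delta E_\varepsilon$. In particular $u$ is semiconvex, so the singular part of $u''$ is nonnegative.

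If $\sigma=-1$, use the fan of segments $\beta_t$ given by Lemma 1. Then $m\circ L=u$, and $V$ is a Jacobi field with $|V|\le C_\delta$ and $I_K(V)\ge I_K(V_0)$.

In both cases we obtain, in distributions,
$$\sigma(u''-1-Ku)\ge-C_\delta E_\varepsilon(p,\gamma(t)).$$
The function $h(t)=H(t\dot\gamma(0),w)$ solves (2.2) with $h(0)=u(0)$. The first variation gives $\sigma(u'(0^+)-h'(0))\ge0$. Integrating against the nonnegative kernel $m'(c-t)$ proves the inequality.

Now let $\sigma=-1$ and $n=2$. By (3.3) the total error is at most $C_\delta\iint e_\varepsilon\,\ell\,|V|\,ds\,dt$, and $\ell|V|\,ds\,dt$ is the area element of the fan. Suppose $\beta_t$ and $\beta_{t'}$ meet away from $p$, with $t\ne t'$. By uniqueness one extends the other along $\gamma$, so $V=0$ on both. Thus the fan is injective where $V\neq0$, and the error is at most $C_\delta\|e_\varepsilon\|_{L^1}$. ∎

For lower bounds the error is small for most apexes. This is a version of the Cheeger–Colding segment inequality [CC].

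**Lemma 3.** *If $\sigma=1$, then $\int E_\varepsilon(p,y)\,dp\to0$ uniformly in $y\in U$. The integral is over all $p\in U$ related to $y$.*

*Proof.* Let $S\subset T_yM$ be the bounded set of initial velocities of segments $[0,1]\to U$ from $y$. Let $J$ be the Jacobian of $\exp_y$. Tracing (3.1) gives $\mathrm{Ric}(\dot\beta,\dot\beta)\ge-C$ along these segments. Bishop's Jacobian comparison then gives $J(v)\le CJ(sv)\le C^2$ for $v\in S$ and $0<s<1$.

For such $s$, the map $v\mapsto\exp_y(sv)$ is injective on $S$, because maximizers have no corners. The area formula yields, for each $\eta\in(0,1)$,
$$\int E_\varepsilon(p,y)\,dp\le C\int_0^1\!\!\int_S e_\varepsilon(\exp_ysv)\,J(v)\,dv\,ds\le C\eta+C\eta^{-n}\|e_\varepsilon\|_{L^1}.$$
Let $\varepsilon\to0$ and then $\eta\to0$. ∎

### 3.3 Passing to the limit

Take a timelike triangle for $g$ in $U$. Let $[x,z]$ be a side with $x\ll z$, let $q$ be an interior point of it, and let $p$ be the opposite vertex. Suppose first that $p$ and $q$ are related. We apply Lemma 2 to two fans:

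- If $p\ll x$ or $z\ll p$, the apex is $p$, and the bases are $g_\varepsilon$-segments from $q$ to $x$ and from $q$ to $z$.
- If $x\ll p\ll z$, the base is a $g_\varepsilon$-segment from $q$ to $p$, and the apexes are $x$ and $z$.

The hypotheses hold with a fixed $\delta$. The errors can be made to vanish along a sequence $\varepsilon\to0$, as follows.

In case (b), fix the bases first. By Lemma 3 and Fubini's theorem, we can move each apex by $o(1)$ so that both errors tend to zero. In case (c) with $n=2$, use the last statement of Lemma 2. In the rest of case (c), the rays subconverge to $g$-segments, which avoid $Z$ at almost every parameter. So $E_\varepsilon\to0$ for each $t$, and dominated convergence applies.

In the limit we obtain $g$-segments from $q$ to $x,z,p$, with initial velocities $v_x,v_z,w$, such that
$$\sigma\big(m(|px|)-H(v_x,w)\big)\ge0,\qquad \sigma\big(m(|pz|)-H(v_z,w)\big)\ge0.\tag{3.4}$$
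The first two segments need not lie on the original side. However, they concatenate to a maximizer from $x$ to $z$, which is $C^1$. So $v_x=-av$ and $v_z=bv$ for a unit vector $v$, where $a=|xq|$ and $b=|qz|$.

Put $h(t)=H(tv,w)$. Let $\bar h$ solve (2.2) with $\bar h(-a)=m(|px|)$ and $\bar h(b)=m(|pz|)$. By (3.4) and the maximum principle, $\sigma(\bar h(0)-h(0))\ge0$. Since $h(0)=m(|pq|)$ and $\max(\bar h(0),0)=m(|\bar p\bar q|)$,
$$\sigma\big(|\bar p\bar q|-|pq|\big)\ge0.\tag{3.5}$$
If both pairs are related, they have the same time order. In the second case above, this order is read off from the sign of $|xp|-|xq|$. This proves (b), since unrelated $p,q$ satisfy lower comparison trivially.

For (c) it remains to show that $\bar q\ll\bar p$ implies $q\ll p$ when $x\ll p\ll z$; the time-reversed statement is proved in the same way. The set of $q'\in[x,q]$ with $q'\ll p$ is open and contains $x$. It is closed, because (3.5) gives $|q'p|\ge|\bar q'\bar p|\ge|\bar q\bar p|>0$ on it. So it contains $q$. ∎

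## 4. Proof of Theorem A(a), (d)

### 4.1 A four-point inequality

Assume the synthetic bound. Fix a point and a timelike plane there, spanned by a timelike vector $T$ and a vector $W$. For small $\eta>0$ put
$$a_0=0,\quad a_1=-3T,\quad a_2=T+\eta W,\quad a_3=2T-\eta W .$$
All differences $a_i-a_j$ with $i\ne j$ are timelike near the point, and $a_1+a_2+a_3=0$.

For $x$ near the point and small $r>0$, put $x_i=x+ra_i$. Choose segments $\gamma_{ij}:[0,1]\to U$ from $x_i$ to $x_j$ for $i<j$, and let $v_i=\dot\gamma_{0i}(0)=ra_i+O(r^2)$.

Let $1\le i<j\le3$. The vector $v_i-v_j$ is timelike and $g$ is continuous, so $|\gamma_{0i}(s)\gamma_{0j}(s)|/s\to|v_i-v_j|$ as $s\to0$. Apply triangle comparison to these pairs of points. If $\bar v_i,\bar v_j$ are the corresponding vectors in the comparison triangle, we get $\sigma(\bar g(\bar v_i,\bar v_j)-g(v_i,v_j))\ge0$. Equivalently,
$$\sigma\big(m(|x_ix_j|)-H(v_i,v_j)\big)\ge0 .$$
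By Taylor expansion, the solution $c$ of $m(c)=H(v_i,v_j)$ satisfies $c^2=|v_i-v_j|^2+\frac K3Q(v_i,v_j)+O(r^6)$. Since $a_i\wedge a_j=\pm a_1\wedge a_2$, the quantity
$$D_r(x)=\sum_{1\le i<j\le3}\big(|x_ix_j|^2-|v_i-v_j|^2\big)$$
satisfies
$$\sigma\big(r^{-4}D_r(x)-KQ_x(a_1,a_2)\big)\ge-Cr.\tag{4.1}$$
With $V=v_1+v_2+v_3=O(r^2)$, we also have the identity
$$D_r(x)=\sum_{1\le i<j\le3}|x_ix_j|^2-3\sum_{i=1}^3|xx_i|^2-g_x(V,V).\tag{4.2}$$

Define $D_r^0(x)$ from (4.2) by dropping the last term and replacing each of the six squared separations by its straight-line value
$$-r^2\int_0^1g_{x+rb(t)}(a,a)\,dt,\qquad a=a_j-a_i,\quad b(t)=a_i+ta .$$
Then $D_r^0$ is linear in $g$. It has the form $r^2\int g_{kl}(x+ry)\,d\mu^{kl}(y)$ for fixed compactly supported signed measures $\mu^{kl}$.

**Lemma 4.** *The quantity $r^{-4}(D_r-D^0_r)$ is uniformly bounded. Along some sequence $r\to0$, it converges for almost every $x$ to a value $\widetilde P(g_x,Dg_x)$ that depends only on the 1-jet of $g$ at $x$ and on the $a_i$. For smooth $g$ this holds at every point.*

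*Proof.* For $N\in\mathbb N$ and each of the six paths $b$, consider
$$\int_0^1\sup_{\|\zeta\|\le N}\big\|r^{-2}\big(g_{x+rb(t)+r^2\zeta}-g_{x+rb(t)}\big)-Dg_x(\zeta)\big\|\,dt.\tag{4.3}$$
This tends to zero in $L^1(dx)$. With $Dg_{x+rb(t)}$ in place of $Dg_x$, that follows from Rademacher's theorem and dominated convergence. The remaining difference is controlled by continuity of translations in $L^1$. Choose a sequence $r\to0$ along which (4.3) tends to zero almost everywhere, for all $N$ and $b$. Fix such an $x$ at which $g$ is differentiable.

Let $\zeta$ range over a bounded subset of $C^1([0,1],\mathbb R^n)$, with $\zeta(0)=\zeta(1)=0$. Put $c_\zeta=x+rb+r^2\zeta$. Then
$$g(\dot c_\zeta,\dot c_\zeta)=r^2g_{x+rb}(a,a)+2r^3g_x(a,\dot\zeta)+r^4\mathcal B(\zeta)+o(r^4),\tag{4.4}$$
where
$$\mathcal B(\zeta)=Dg_x(\zeta)(a,a)+2Dg_x(b)(a,\dot\zeta)+g_x(\dot\zeta,\dot\zeta).$$
The error is $o(r^4)$ in $L^1(dt)$, uniformly in $\zeta$. At every $x$, the remainder after the first two terms is uniformly $O(r^4)$.

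Take square roots and integrate, using $\int\dot\zeta\,dt=0$. This gives
$$L(c_\zeta)=L(c_0)-\frac{r^3}{2|a|}\mathcal J(\zeta)+o(r^3),$$
$$\mathcal J(\zeta)=\int_0^1\Big(\mathcal B(\zeta)+\frac{g_x(a,\dot\zeta)^2+g_x(a,\dot\zeta)\,Dg_x(b)(a,a)}{|a|^2}\Big)dt .$$
The functional $\mathcal J$ is the sum of a linear functional and $\int|\dot\zeta^\perp|^2dt$, where $\perp$ is the projection onto $a^\perp$.

By (2.3), $\gamma_{ij}=c_{\xi_r}$ with $\xi_r$ bounded in $C^{1,1}$. Let $\xi$ be a $C^1$ limit point of $\xi_r$. Since $\gamma_{ij}$ maximizes length, $\xi$ minimizes $\mathcal J$. This determines $\xi^\perp$. Since $\gamma_{ij}$ has constant speed, the terms of order $r^3$ in (4.4) show that $Dg_x(b)(a,a)+2g_x(a,\dot\xi)$ is constant in $t$. This determines the component of $\xi$ along $a$.

So $\xi_r\to\xi$ in $C^1$, and $\xi$ depends only on the 1-jet. Integrating (4.4) gives
$$|x_ix_j|^2=-r^2\int_0^1g_{x+rb}(a,a)\,dt-r^4\int_0^1\mathcal B(\xi)\,dt+o(r^4).$$
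Also $r^{-2}V$ converges to the sum of the vectors $\dot\xi(0)$ belonging to $\gamma_{01},\gamma_{02},\gamma_{03}$. Insert these facts in (4.2). The uniform bound follows in the same way from the uniform remainder in (4.4). For smooth $g$, (4.3) tends to zero everywhere. ∎

### 4.2 Proof of (a)

For a smooth metric, the classical expansion in normal coordinates gives
$$|x_ix_j|^2=|v_i-v_j|^2+\tfrac13\mathcal R(v_i,v_j)+O(r^5).$$
Hence $r^{-4}D_r\to\mathcal R(a_1,a_2)$. By Lemma 4 and (2.1), with $\Lambda$ and $P$ evaluated on $(a_1,a_2)$,
$$r^{-2}\int g_{kl}(x+ry)\,d\mu^{kl}(y)\longrightarrow\Lambda(\partial^2g)+P(g,\partial g)-\widetilde P(g,\partial g).$$
Apply this to metrics that are polynomials of degree two. It follows that the moments of $\mu$ of order zero and one vanish, that its second moments represent $\Lambda$, and that $\widetilde P=P$.

Return to the Lipschitz metric. Taylor expansion of a test function now shows that $r^{-4}D^0_r\to\Lambda(\partial^2g)$ in distributions. By (4.1) and Lemma 4, the continuous functions $\sigma r^{-4}D_r^0$ are uniformly bounded below. Along the chosen sequence their lower limit is at least $\sigma(KQ-P)$ almost everywhere. Fatou's lemma gives
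$$\sigma(\mathcal R-KQ)(a_1,a_2)\ge0$$
in distributions near the chosen point. Constant fields suffice, so (a) follows. ∎

### 4.3 Proof of (d)

The example is suggested by the Riemannian theory of manifolds with boundary [ABB]. In Minkowski space, use coordinates $(t,y,z)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R$. Let $\Sigma$ be a small piece, around the origin, of the paraboloid $z=-(t^2+\|y\|^2)/2$. It is a timelike hypersurface.

On the side of larger $z$, the flat metric in normal coordinates is $dr^2+h_r$. Here $\partial_rh|_{r=0}=2k$ with $k$ positive definite. For small $r_0$ put
$$M=\Sigma\times(-r_0,r_0),\qquad g=dr^2+h_{|r|}.$$
This spacetime is Lipschitz, strongly causal, and flat off $\Sigma$. By (2.1),
$$\mathcal R(X,Y)=-2k(N,N)\,\delta(r)\le0,\qquad N=dr(X)\,Y-dr(Y)\,X .$$
So $g$ has the distributional upper bound $0$.

Since $h_{|r|}\ge h_0$ as quadratic forms, projection onto $\Sigma$ preserves causal curves and does not decrease their length. So $\tau$ restricts to the time separation of $\Sigma$. A synthetic upper bound $K$ for $M$ would therefore hold for $\Sigma$. By (a) and the Gauss equation, we would have
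$$k(v,v)k(w,w)-k(v,w)^2\le KQ(v,w)$$
on timelike planes of $\Sigma$. The left side is positive on every plane, which excludes $K=0$. If $n\ge4$, timelike planes of $\Sigma$ can converge to a degenerate plane, where $Q=0$. This excludes every $K$. ∎

## 5. Coordinates from two-sided bounds

Let $X$ be as in Theorem B, with lower bound $K_1$ and upper bound $K_2$ near a point $o$.

**Proposition 5.** *A neighbourhood of $o$ is isometric to a timelike interval or to a globally hyperbolic spacetime with Lipschitz metric.*

By strong causality and local compactness, choose causally convex neighbourhoods $U\Subset U'$ of $o$. Take $U'$ relatively compact in both comparison neighbourhoods, with $\tau$ small on it. We work in $U$.

### Step 1. Segments

Segments in $U'$ are determined by their endpoints, by the upper bound [BNR]. So if $x\ll q\ll y$ and $|xq|+|qy|=|xy|$, then $q$ lies on the segment $[x,y]$. By compactness, points of segments depend continuously on the endpoints.

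A local segment in $U'$ is a segment (compare [EG]). Indeed, if $[x,y]\cup[y,z]$ is maximizing near $y$, upper comparison forces the comparison triangle of $x,y,z$ to be degenerate.

Every segment in $U$ can be prolonged until it reaches $\partial U$. A maximal prolongation has finite length and has a limit point $z\in\overline U$. By uniqueness it is the segment to $z$, and extendibility rules out $z\in U$.

Let $\gamma$ be a segment all of whose points are related to $p$, and put $f(t)=|p\gamma(t)|^2$. Comparison on subintervals says that $u=m_K(\sqrt f)$ satisfies $u''\ge(1+Ku)|\dot\gamma|^2$ for $K=K_1$, and the reverse inequality for $K=K_2$. So $f$ is locally $C^{1,1}$. The reverse triangle inequality gives $f'^2\ge4f|\dot\gamma|^2$. Since $m_K(\sqrt f)=f/2+Kf^2/24+\cdots$, the chain rule yields
$$\big|f''-2|\dot\gamma|^2\big|\le Cf'^2.\tag{5.1}$$

### Step 2. Inner products

We need a quantitative form of the angles of [BS]. Take a timelike triangle with vertices $x,y,z$, in any time order, and with longest side $\ell$. Put $a=|xy|$ and $b=|xz|$. Its $K$-comparison angle $\theta_K$ at $x$ is given by
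$$\chi_K(y,z):=\cosh\theta_K-1=\frac{\big|m_K(|yz|)-m_K(a\pm b)\big|}{m_K'(a)\,m_K'(b)},$$
with the plus sign when $x$ is the middle vertex. This formula shows that $\chi_K=(1+O(\ell^2))\chi_0$.

Let $y'\in[x,y]$ and $z'\in[x,z]$ be related points different from $x$. Comparison gives an inequality between $\chi_K(y',z')$ and $\chi_K(y,z)$ for $K=K_1$, and the opposite inequality for $K=K_2$. Hence
$$\chi_0(y',z')=(1+O(\ell^2))\,\chi_0(y,z).$$
Any two segments from $x$ contain such pairs arbitrarily near $x$. By the Cauchy criterion, $\chi_0$ has a finite limit $\chi$ along these pairs, and $\chi=(1+O(\ell^2))\chi_0(y,z)$.

Let $C_x^+$ and $C_x^-$ be the sets of germs of future- and past-directed segments starting at $x$, with arbitrary speed $|v|>0$. Define
$$\langle v,w\rangle=\mp|v||w|(1+\chi),$$
with the minus sign for equal time orientations. Let $\log_xy$ be the germ of the segment $[0,1]\to U$ from $x$ to $y$. For $v=\log_xy$ and $w=\log_xz$ in a timelike triangle, we obtain
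$$|yz|^2=|v|^2+|w|^2+2\big(1+O(\ell^2)\big)\langle v,w\rangle .\tag{5.2}$$
We take $U'$ so small that these factors $1+O(\ell^2)$ lie in $[\frac12,2]$. There are five consequences.

**(i) Continuity.** The function $\langle\log_xy,\log_xz\rangle$ is continuous wherever $y$ and $z$ are related to $x$. To see this, apply (5.2) to a related pair of points on the two segments, arbitrarily near $x$, and use continuity of segments.

**(ii) First variation.** If $\gamma$ has germ $v$ at $x=\gamma(0)$ and $p$ is related to $x$, then
$$\tfrac{d}{ds}\big|_{s=0}\tfrac12|p\gamma(s)|^2=\langle v,\log_xp\rangle .$$
Prolong $\gamma$ past $x$, and take $p'$ in the interior of $[p,x]$. For small $|s|$ we have $|p\gamma(s)|\ge|pp'|+|p'\gamma(s)|$, with equality at $0$. Both sides are differentiable, so their derivatives at $0$ agree. Now use (5.2) and let $p'\to x$. In particular, the germ $v'$ of $s\mapsto\gamma(-s)$ satisfies $\langle v',\cdot\rangle=-\langle v,\cdot\rangle$.

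**(iii) Zero angle.** Two unit-speed future-directed segments $\alpha,\beta:[0,c]\to U$ from $x$ with $\chi=0$ coincide. Indeed, whenever $\alpha(s)\ll\beta(c)$, the triangle $x,\alpha(s),\beta(c)$ is degenerate. So $|\alpha(s)\beta(c)|=c-s$ and $\alpha(s)=\beta(s)$. The set of such $s$ contains $0$ and is open and closed in $[0,c)$.

**(iv) Uniform extension.** Let $x\ll z$ and $w=\log_xz$. If $v\in C_x^+$ and $4|\langle v,w\rangle|<|w|^2$, then $v=\log_xy$ for some $y$ with
$$x\ll y\ll z,\qquad |yz|^2\ge|w|^2-4|\langle v,w\rangle| .$$
Indeed, prolong the germ $v$. Up to parameter $1$, (5.2) gives this lower bound for as long as the curve stays in $I^-(z)$. So the curve cannot leave $I(x,z)\subset U$ by then.

**(v) Compactness.** Let $v_k\in C_x^+$, with $|v_k|$ bounded away from zero and $\langle v_k,w\rangle$ bounded for some $w\in C_x^+$. Then along a subsequence $|v_k|\to|v|$ and $\langle v_k,\cdot\rangle\to\langle v,\cdot\rangle$ pointwise, for some $v\in C_x^+$. To see this, rescale so that (iv) applies uniformly. The points $y_k$ then subconverge in $I(x,z)$, and (i) applies.

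### Step 3. The tangent space

Extend $\langle\cdot,\cdot\rangle$ bilinearly to the free real vector space on $C_x^+\cup C_x^-$. Let $T_x$ be the quotient by the kernel of this form. By (iii), $C_x^+$ embeds in $T_x$ and $\log_x$ is injective on $I^+(x)\cap U$. The same holds for the past. Write $\exp_x$ for the inverse of $\log_x$. By (ii), $C_x^-=-C_x^+$.

**Claim.** *$T_x$ is a finite-dimensional Minkowski space, and $C_x^+$ is its whole future cone.*

Let $a,b\in C_x^+$ be non-proportional. Their angle is positive, so they span a Lorentzian plane. We first show that the future cone of this plane lies in $C_x^+$.

Rescale $a$ so that $4|\langle a,b\rangle|<|b|^2$. By (iv), $\exp_x(ra)\ll\exp_x(rb)$ for small $r>0$. Let $\gamma_r$ be the past-directed segment with $\gamma_r(0)=\exp_x(rb)$ and $\gamma_r(1)=\exp_x(ra)$. Prolong it for as long as it stays in $I^+(x)$; by causal convexity it stays in $U$.

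Put $c(t)=b+t(a-b)$. This ray is future timelike on an interval $[0,t_*)$ and null at $t_*$. For $w\in C_x^-\cup\{0\}$, put $p_r=\exp_x(rw)$ and
$$F_r(t)=r^{-2}|p_r\gamma_r(t)|^2 .$$
By (5.2), as $r\to0$,
$$F_r(0)\to|b-w|^2,\qquad F_r(1)\to|a-w|^2,\qquad r^{-2}|\dot\gamma_r|^2\to|a-b|^2 .$$
By (5.1),
$$\big|F_r''-2r^{-2}|\dot\gamma_r|^2\big|\le Cr^2F_r'^2 .$$
The mean value theorem bounds $F_r'$ at one point of $[0,1]$. For small $r$ the last inequality then bounds it on bounded intervals. So $F_r(t)+\langle c(t)-w,c(t)-w\rangle\to0$, uniformly on bounded parts of the domain.

Fix $t<t_*$. The case $w=0$ shows that $\gamma_r$ is defined on $[0,t]$ for small $r$, and that $c_r=r^{-1}\log_x\gamma_r(t)$ satisfies $|c_r|\to|c(t)|$. For $w\in C_x^-$, applying (5.2) to $p_r,x,\gamma_r(t)$ gives $\langle c_r,w\rangle\to\langle c(t),w\rangle$. By (v), $c(t)\in C_x^+$. These vectors cover all directions from $b$ through $a$ up to the null direction. Exchanging $a$ and $b$ covers the rest of the cone.

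It follows that $C_x^+$ is a convex cone, so each $u\in T_x$ equals $b-b'$ with $b,b'\in C_x^+$. For small $\eta>0$,
$$a+\eta u=(a-\eta b')+\eta b\in C_x^+ .$$
So every plane through $a$ is of the kind just treated. Hence $a^\perp$ is positive definite and $C_x^+$ is the whole future cone.

Finally, suppose $|a|=1$ and $a^\perp$ contains an infinite orthonormal sequence $e_k$. Apply (v) to $2a+e_k$. A subsequence of $e_k$ then converges weakly to a unit vector of $a^\perp$, which contradicts Bessel's inequality. This proves the claim.

For $x\ll z$ and $w=\log_xz$, the set $\Omega=\{v\in C_x^+:4|\langle v,w\rangle|<|w|^2\}$ is open in $T_x$. By (i), (iii) and (iv), $\log_x$ is a continuous bijection from the open set $O=\log_x^{-1}\Omega$ onto $\Omega$. Its inverse is continuous by the compactness argument in (v).

The sets $O$ cover $U$: given $y$, take a segment through it with ends $x,z$ such that $4|xy|<|xz|$. So $U$ is a topological manifold. Since $x\in\overline O$, the dimension $n$ of $T_x$ equals the local dimension at $x$.

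### Step 4. Charts

Choose $p_1,\dots,p_n\ll o$ such that the vectors $\log_op_i$ form a basis of $T_o$. On a small causally convex neighbourhood $W$ of $o$, define
$$\Phi(x)=\big(\tfrac12|p_ix|^2\big)_{i=1}^n .$$
Identify $T_x$ with $\mathbb R^n$ by $v\mapsto(\langle v,\log_xp_i\rangle)_i$. By (i), this is an isomorphism for $x\in W$, and it turns $\langle\cdot,\cdot\rangle$ into a Lorentzian form $g_x$ on $\mathbb R^n$ that is continuous in $x$. By (ii), the velocity of $\Phi\circ\gamma$ is the germ of $\gamma$.

Let $p\ll o$ and $f=\frac12|p\,\cdot\,|^2$. Near $o$, $f$ is bounded away from zero. So (5.1) and the reverse triangle inequality give $|f''|\le Cf'^2$ along segments. Along a segment on $[0,1]$, integration gives $f'(t)/f'(0)=1+O(|f(1)-f(0)|)$. Apply this first to the components of $\Phi$ and then to $f$. For related $q,x$ near $o$ we obtain that $\|\log_qx\|$ is comparable to $\|\Phi(x)-\Phi(q)\|$, and
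$$\|\log_qx-(\Phi(x)-\Phi(q))\|\le C\|\Phi(x)-\Phi(q)\|^2,\tag{5.3}$$
$$|f(x)-f(q)-L_q(\Phi(x)-\Phi(q))|\le C\|\Phi(x)-\Phi(q)\|^2,\tag{5.4}$$
where $L_q=\langle\log_qp,\cdot\rangle$.

We show that $\Phi$ is injective near $o$. Suppose $\Phi(x)=\Phi(y)$. Let $q(s)$ be the point of $[p_1,x]$ with $|q(s)x|=s$, so that $\|\log_{q(s)}x\|\le Cs$. Whenever $q(s)\ll y$, (5.3) gives $|q(s)y|^2=s^2+O(s^3)$. Fix a small $s_0$ such that this is at least $s^2/2$ for $s\le s_0$.

If $x,y$ are close enough to $o$, then $q(s_0)\ll y$. By continuity, $q(s)\ll y$ for all $s\in(0,s_0]$. The same argument applies along the segment from $x$ to a fixed point in the future of $o$. So every timelike diamond containing $x$ contains $y$, and strong causality gives $x=y$.

After shrinking $W$, invariance of domain identifies it through $\Phi$ with an open subset of $\mathbb R^n$.

### Step 5. The metric is Lipschitz and induces $\tau$

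For each $\delta>0$ there is $r_\delta>0$ with the following property, locally uniformly in $q$. If $u$ is future directed, $\|u\|<r_\delta$ and $g_q(u,u)<-\delta\|u\|^2$, then
$$q\ll q+u,\qquad \tau(q,q+u)^2=-g_q(u,u)+O(\|u\|^3).\tag{5.5}$$
Indeed, (5.3) gives the formula whenever $q\ll q+u$. So this relation holds on an open and closed subset of the connected truncated cone. The subset is nonempty by the Claim in Step 3.

Let $q,q'$ be near $o$, at Euclidean distance $d$. By (5.5), their common future contains a ball of radius $d$ within distance $Cd$ of both. On this ball, the two affine approximations of $f$ in (5.4) differ by $O(d^2)$. So $L_q$ and $f(q)$ are Lipschitz functions of $q$. Moreover,
$$g_q^{-1}(L_q,L_q)=-2f(q).$$
The directions of $\log_op$ fill the past cone. So we can choose $n(n+1)/2$ points $p$ for which the tensors $L_o\otimes L_o$ form a basis of the symmetric tensors. Solving the resulting linear system shows that $g^{-1}$, and hence $g$, is Lipschitz near $o$.

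Segments of $X$ are $C^1$ curves whose $g$-length is their $\tau$-length, so $\tau\le\tau_g$. Conversely, apply (5.5) to fine partitions of a $C^1$ curve that is $g$-timelike. The reverse triangle inequality bounds its $g$-length by the $\tau$-separation of its endpoints. On a small neighbourhood as in Section 2, such curves realize $\tau_g$ wherever it is positive. So $\tau=\tau_g$ there. For $n=1$ this neighbourhood is a timelike interval. Proposition 5 follows. ∎

## 6. Proof of Theorem B

The spaces listed have two-sided bounds by Theorem A(b), (c); the line does so trivially.

Conversely, assume two-sided bounds and take a chart from Proposition 5. The dimension $n$ is constant because $X$ is connected, and we may assume $n\ge2$. By uniqueness, the $g$-segments are the segments of $X$. So $g$ has both synthetic bounds, and Theorem A(a) gives
$$K_1Q\le\mathcal R\le K_2Q\qquad\text{on timelike planes.}$$
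Hence all components of the curvature are in $L^\infty$. This settles $n=2$.

Let $n\ge3$. An algebraic curvature tensor whose sectional curvature is bounded on timelike planes has constant sectional curvature. This is the algebraic theorem of Harris and Dajczer–Nomizu, following Kulkarni; see [ON, Prop. 8.28]. Let $\Gamma$ be the matrix of connection forms. There is thus a function $\kappa\in L^\infty$ with
$$\Theta:=d\Gamma+\Gamma\wedge\Gamma=\kappa\,\omega,\qquad \omega^i_j=dx^i\wedge g_{jk}\,dx^k .$$
Raising the index is legitimate, since first derivatives of bounded functions can be multiplied by Lipschitz functions, with the usual product rule.

**The function $\kappa$ is constant.** Both $\Gamma$ and $d\Gamma$ are bounded. Mollifying $\Gamma$ therefore gives the Bianchi identity $d\Theta=\Theta\wedge\Gamma-\Gamma\wedge\Theta$ in distributions. The Lipschitz form $\omega$ satisfies the same identity almost everywhere, because the connection is metric and torsion free. So $d(\kappa\omega)=\kappa\,d\omega$. This means that
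$$\int\kappa\,d(\omega^i_j\wedge\psi)=0$$
for every compactly supported Lipschitz $(n-3)$-form $\psi$. Since $dx^i\wedge dx^k=g^{jk}\omega^i_j$, every test form of degree $n-1$ is a sum of forms $\omega^i_j\wedge\psi$. Hence $d\kappa=0$.

**Developing the chart.** Take $W$ to be a coordinate ball centred at $0$. On $TW\oplus\mathbb R$ consider the connection
$$\widetilde\nabla_Y(Y',f)=\big(\nabla_YY'+fY,\ Yf-\kappa\,g(Y,Y')\big).$$
Its connection matrix $A$ is bounded, and $\Theta=\kappa\omega$ gives $dA+A\wedge A=0$.

Such a connection has a Lipschitz parallel frame (see also [Ma]). To see this, mollify $A$. The curvature $F_\varepsilon$ of $A_\varepsilon$ is bounded and tends to zero in $L^1$. Radial parallel transport $\Pi_\varepsilon$ is bounded, has bounded inverse, and satisfies
$$\|(d\Pi_\varepsilon+A_\varepsilon\Pi_\varepsilon)(x)\|\le C\int_0^1\|F_\varepsilon(sx)\|\,ds .$$
The right side is bounded and tends to zero in $L^1$. By Arzelà–Ascoli, $\Pi_\varepsilon$ subconverges to an invertible Lipschitz solution of $d\Pi+A\Pi=0$.

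Put $\Psi=\Pi^{-1}(0,1):W\to\mathbb R^{n+1}$. Then $d\Psi(Y)=\Pi^{-1}(Y,0)$, so $\Psi$ is a $C^{1,1}$ immersion.

- If $\kappa\ne0$, the form $g\oplus\kappa^{-1}$ is parallel. So $\Psi$ is a local isometry into the quadric $\langle\Psi,\Psi\rangle=1/\kappa$, which is de Sitter or anti-de Sitter space.
- If $\kappa=0$, the last coordinate is a parallel functional, and $g$ is parallel on its kernel. So $\Psi$ is a local isometry into an affine Minkowski hyperplane.

Thus a neighbourhood of each point is isometric to a small globally hyperbolic region of the model space of curvature $\kappa$. By Theorem A, $\kappa$ is the only number that is both a lower and an upper synthetic bound there. So it agrees on overlapping charts and is constant on $X$. ∎
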